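\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\KVar}{\operatorname{K}_0(\mathsf{Var}_k)}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[The class of a torus by division with remainder]
{The class of a torus of units, computed by division with remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a separable algebra of dimension $n$ over an arbitrary field $k$,
and let $L^*$ be its torus of units. We give a short proof of R\"okaeus's
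formula $[L^*]=\sum_{i=0}^n(-1)^i\lambda^i([\spec L])\bbL^{n-i}$ in the
Grothendieck ring of varieties. When $L=k[x]/(f)$, division by $f$ shows that
$L^*$ is the $n$th symmetric power of $\bbA^1\setminus\spec L$, and the formula
is the expansion of $\sigma^n(\bbL-[\spec L])$. The general case follows by
taking products.
\end{abstract}

\maketitle

\section{Introduction}

In the Grothendieck ring $\KVar$ of a field $k$, a variety is identified with
the sum of the pieces into which it can be cut. Symmetric powers give rise to
operations $\lambda^i$ on this ring which play the role of exterior powers.
Since the cohomology of a torus is an exterior algebra, one may hope to express
its class through these operations. R\"okaeus \cite{Rok07,Rok11} did this for
the torus $L^*$ of units of a separable $k$-algebra $L$ of dimension $n$.
Writing $\bbL=[\bbA^1]$, his theorem is that
\begin{equation}\label{main}
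[L^*]=\sum_{i=0}^n(-1)^i\lambda^i\bigl([\spec L]\bigr)\bbL^{n-i}\in\KVar.
\end{equation}
The purpose of this note is to give a simpler proof of \eqref{main}, for all
$k$ and $L$.

The earlier proofs known to us have two stages. First one cuts affine $n$-space
according to which coordinates vanish, keeping track of the group that permutes
them. This gives a polynomial in $\bbL$ with coefficients coming from a
Burnside ring. Then one has to recognize these coefficients as
$\lambda$-operations. In \cite{Rok07} the first stage is a recursion over
extensions of $k$, and the second rests on separate results about the Burnside
ring of the symmetric group. Bergh \cite{Ber}, who obtains an equivariant
generalization, uses a binomial theorem for the first stage, and Lefschetz
invariants of posets together with \cite{BR} for the second. A concise version
of the recursion is given in characteristic zero by Becerra and Lupercio
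\cite[Lemma~2.2]{BL}, following Ganz. It is an induction over all finite groups
at once, and describes the coefficients by their numbers of fixed points.

We need neither stage. If $L$ is a field, a primitive element embeds $\spec L$
in the affine line, and then
\[
L^*\simeq\Sym^n(\bbA^1\setminus\spec L).
\]
The class of the variety on the right is the right hand side of \eqref{main},
by the definition of the $\lambda^i$. Thus there is no recursion, and no
Burnside ring or equivariant Grothendieck ring appears. (We make no claim about
Bergh's equivariant statement.)

The geometry behind this isomorphism is classical. For $L=k^n$ it is Lagrange
interpolation, and the resulting description of the symmetric powers of a
punctured line as complements of hyperplane arrangements is familiar in
topology, see \cite{Ong}. It is also an elementary instance of the relation
between symmetric powers of a curve and Rosenlicht's generalized Jacobians
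\cite[Chapter~V]{Ser}. Our proof that $\lambda^i([\spec L])=0$ for $i>n$ follows
the pattern of Kapranov's proof that the zeta function of a curve is rational
\cite{Kap}. What we add is the observation that these ideas prove
\eqref{main}.

Section~\ref{review} recalls the definitions. The proof of \eqref{main} is in
Section~\ref{torus}, and is followed by an example and a remark on positive
characteristic.

\section{Review of the definitions}\label{review}

\subsection*{The Grothendieck ring and its $\lambda$-structure}
By a variety we mean a separated $k$-scheme of finite type. The group $\KVar$
is generated by isomorphism classes of varieties, with a relation
$[X]=[Y]+[X\setminus Y]$ for each closed subscheme $Y\subset X$. The product
over $k$ makes it a ring.

For $X$ quasi-projective, let $\Sym^mX=X^m/\Sigma_m$ be the $m$th symmetric
power, and put $\sigma_t([X])=\sum_{m\geq0}[\Sym^mX]t^m$. The operations in
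\eqref{main} are those opposite to the $\lambda$-structure
$\sigma_t=\sum_m\sigma^mt^m$, see \cite{LL}. This means that, for
$a,b\in\KVar$,
\begin{equation}\label{lambda}
\sigma_t(a+b)=\sigma_t(a)\sigma_t(b),\qquad
\sum_{i\geq0}(-1)^i\lambda^i(a)t^i=\sigma_t(a)^{-1}.
\end{equation}

\subsection*{Monic polynomials}
Let $P_m\simeq\bbA^m$ be the space of monic polynomials of degree $m$ in $x$.
By the fundamental theorem on symmetric polynomials, the map
$(x_1,\dots,x_m)\mapsto\prod_j(x-x_j)$ identifies $\Sym^m\bbA^1$ with $P_m$.
Hence $\sigma_t(\bbL)=\sum_{m\geq0}\bbL^mt^m$.

\subsection*{The torus of units}
A separable $k$-algebra $L$ is a finite product of finite separable field
extensions of $k$. Let $\widetilde L$ be the affine space whose points in a
$k$-algebra $R$ are $L\otimes_kR$. The torus $L^*$ is given by
$L^*(R)=(L\otimes_kR)^\times$. It is the open subscheme of $\widetilde L$ where
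the norm is invertible.

\section{The class of the torus in terms of symmetric powers}\label{torus}

Throughout this section we write $c_i(L)=(-1)^i\lambda^i([\spec L])$.

\subsection*{Algebras with one generator}
Suppose that $L=k[x]/(f)$, where $f$ is monic and separable of degree $n$. Then
$\spec L$ is a closed subscheme of $\bbA^1$. Let $U$ be its complement.

\begin{lemma}\label{division}
For every $m\geq n$ we have $\Sym^mU\simeq\bbA^{m-n}\times L^*$.
\end{lemma}

\begin{proof}
The ring of functions on $U^m$ is obtained from $k[x_1,\dots,x_m]$ by inverting
the symmetric polynomial $f(x_1)\cdots f(x_m)$. Taking invariants, we see that
$\Sym^mU$ is the open subscheme of $P_m$ where this function is invertible. Its
geometric points are the monic polynomials of degree $m$ that are prime to $f$.

Over any $k$-algebra, a monic polynomial $g$ of degree $m$ can be written
uniquely as $qf+r$, with $q$ monic of degree $m-n$ and $\deg r<n$. So
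$g\mapsto(q,\,g\bmod f)$ is an isomorphism of schemes
$P_m\to P_{m-n}\times\widetilde L$. Over a field, $g$ is prime to $f$ if and
only if $g\bmod f$ is a unit. Since an open subscheme is determined by its
geometric points, the isomorphism takes $\Sym^mU$ onto $P_{m-n}\times L^*$.
\end{proof}

\begin{proposition}\label{onegen}
Formula \eqref{main} holds for $L=k[x]/(f)$, and $c_m(L)=0$ for $m>n$.
\end{proposition}

\begin{proof}
Since $[U]=\bbL-[\spec L]$, we get from \eqref{lambda} that
$\sigma_t([U])=\sigma_t(\bbL)\sum_ic_i(L)t^i$. That is,
\begin{equation}\label{expansion}
[\Sym^mU]=\sum_{i=0}^mc_i(L)\bbL^{m-i}\qquad\text{for all }m\geq0.
\end{equation}
By Lemma~\ref{division}, the left hand side equals $\bbL^{m-n}[L^*]$ when
$m\geq n$. Taking $m=n$ gives \eqref{main}. For $m>n$ we obtain
\[
c_m(L)=[\Sym^mU]-\bbL\,[\Sym^{m-1}U]=0.\qedhere
\]
\end{proof}

\subsection*{The general case}
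Over a finite field a separable algebra may need several generators, as the
$\bbF_2$-algebra $\bbF_2\times\bbF_2\times\bbF_2$ does. We therefore apply the
proposition to one factor at a time.

\begin{theorem}[R\"okaeus]\label{thm}
Formula \eqref{main} holds for every field $k$ and every separable $k$-algebra
$L$ of dimension $n$.
\end{theorem}

\begin{proof}
Write $L=\prod_jL_j$, where $L_j$ is a separable field extension of degree
$n_j$. By the primitive element theorem, Proposition~\ref{onegen} applies to
each $L_j$. As $[\spec L]=\sum_j[\spec L_j]$, it follows from \eqref{lambda}
and the vanishing in that proposition that
\[
\sum_{i\geq0}c_i(L)t^i=\prod_j\sum_{i=0}^{n_j}c_i(L_j)t^i.
\]
Replace $t$ by $1/y$ and multiply by $y^n=\prod_jy^{n_j}$. The result is an
identity of polynomials in $y$, which we may evaluate at $y=\bbL$. This gives
\[
\sum_{i=0}^nc_i(L)\bbL^{n-i}
=\prod_j\sum_{i=0}^{n_j}c_i(L_j)\bbL^{n_j-i}
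=\prod_j[L_j^*]=[L^*].\qedhere
\]
\end{proof}

By \eqref{lambda}, the $c_i(L)$ are polynomials in the classes of the
zero-dimensional varieties $\Sym^m\spec L$, and they can be computed by
inverting a power series.

\begin{example}
Let $L/k$ be a cyclic cubic extension and put $s=[\spec L]$, so that $s^2=3s$.
The Galois group acts freely on the six geometric points of $\Sym^2\spec L$,
and it fixes exactly one of the ten geometric points of $\Sym^3\spec L$. Hence
$\sigma_t(s)=1+st+2st^2+(3s+1)t^3+\cdots$. The inverse of this series is
$1-st+st^2-t^3$, so
\[
[L^*]=\bbL^3-s\bbL^2+s\bbL-1.
\]
For $\bbF_{q^3}/\bbF_q$ this agrees with the value found in \cite{Rok07}.
\end{example}

\begin{remark}
The first identity in \eqref{lambda} is part of the $\lambda$-structure in
terms of which \eqref{main} is stated. In positive characteristic, however,
some accounts establish it only in the quotient of $\KVar$ by radicial
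surjections, see \cite{Mus}. For completeness we check that the two cases we
have used hold in $\KVar$ itself.

In Theorem~\ref{thm} we used it for disjoint unions, where it follows from
$\Sym^m(X\sqcup Y)\simeq\bigsqcup_i\Sym^iX\times\Sym^{m-i}Y$.

In Proposition~\ref{onegen} we used that
$\sigma_t(\bbL)=\sigma_t([\spec L])\sigma_t([U])$. This says that the source
and target of the map
\[
\mu\colon\bigsqcup_{i=0}^m\Sym^i(\spec L)\times\Sym^{m-i}U\longrightarrow P_m,
\]
given by multiplication of polynomials, have the same class. Let $K$ be any
field containing $k$. The scheme $\Sym^i(\spec L)$ is finite \'etale, and its
$K$-points are the Galois stable multisets of $i$ roots of $f$ in a separable
closure of $K$. Equivalently, they are the monic polynomials of degree $i$ in
$K[x]$ that divide a power of $f$. By unique factorization in $K[x]$, the map
$\mu$ is therefore bijective on $K$-points.

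It is standard that $[Y]=[X]$ for any morphism of varieties $\mu\colon Y\to X$
which is bijective on $K$-points for all $K$. Indeed, we may assume that $X$ is
reduced and nonempty. The generic point of a component of $X$ lifts to $Y$, and
the lift extends to a section over a nonempty open set $V$. This section is a
closed immersion $V\to\mu^{-1}(V)$, and it is surjective because $\mu$ is
injective on $K$-points. Thus $[\mu^{-1}(V)]=[V]$, and Noetherian induction
applies to $X\setminus V$.
\end{remark}

\begin{thebibliography}{R\"ok11}

\bibitem[BL26]{BL}
E.~Becerra and E.~Lupercio,
\emph{Additive torsion in the Grothendieck ring of varieties},
preprint, 2026, arXiv:2612.41640.

\bibitem[Ber14]{Ber}
D.~Bergh,
\emph{The Binomial Theorem and motivic classes of universal quasi-split tori},
2014, arXiv:1409.5410.

\bibitem[BR09]{BR}
S.~Bouc and K.~R\"okaeus,
\emph{A note on the $\lambda$-structure on the Burnside ring},
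J. Pure Appl. Algebra \textbf{213} (2009), 1316--1319.

\bibitem[Kap00]{Kap}
M.~Kapranov,
\emph{The elliptic curve in the S-duality theory and Eisenstein series for
Kac--Moody groups}, preprint, 2000, arXiv:math/0001005.

\bibitem[LL04]{LL}
M.~Larsen and V.~A. Lunts,
\emph{Rationality criteria for motivic zeta functions},
Compos. Math. \textbf{140} (2004), 1537--1560.

\bibitem[Mus11]{Mus}
M.~Musta\c{t}\u{a},
\emph{Zeta functions in algebraic geometry},
lecture notes, University of Michigan, 2011.

\bibitem[Ong03]{Ong}
B.~W. Ong,
\emph{The homotopy type of the symmetric products of bouquets of circles},
Internat. J. Math. \textbf{14} (2003), 489--497.

\bibitem[R\"ok07]{Rok07}
K.~R\"okaeus,
\emph{The computation of the classes of some tori in the Grothendieck ring of
varieties}, preprint, 2007, arXiv:0708.4396.

\bibitem[R\"ok11]{Rok11}
K.~R\"okaeus,
\emph{The class of a torus in the Grothendieck ring of varieties},
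Amer. J. Math. \textbf{133} (2011), 939--967.

\bibitem[Ser88]{Ser}
J.-P. Serre,
\emph{Algebraic groups and class fields},
Graduate Texts in Mathematics, vol.~117, Springer, 1988.

\end{thebibliography}

\end{document}
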